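# Baryon scattering for any number of colors: impact factors, gluon radiation, and the large-$N_c$ limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the eikonal scattering of an $SU(N_c)$ baryon for arbitrary $N_c$ and an arbitrary number of $t$-channel gluons. The impact factor is a sum of $N_c-1$ pieces. The piece of order $k$ is built from one gauge-invariant function of $k$ momenta, and its first color tensor is the Casimir invariant of degree $k$. This establishes the connection between baryon couplings and Casimir operators conjectured by Bartels and Motyka, and it contains their results for up to four gluons at $N_c=3$. We give the leading logarithmic evolution equation for all $N_c$, and show that the closed form known in QCD has no analogue for $N_c\ge4$. Finally, we solve the evolution at large $N_c$. The baryon $S$-matrix becomes the exponential of a sum of Balitsky–Kovchegov dipole amplitudes. We prove an error bound which falls as a power of $N_c$, uniformly from the transparent to the black regime.

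## 1 Introduction

At large $N_c$ the high energy scattering of a quark–antiquark pair is governed by the Balitsky–Kovchegov (BK) equation [1], which is the planar limit of JIMWLK evolution [2]. Baryons are harder. At $N_c=3$ their gluon radiation does not fit the dipole picture [3], and at large $N_c$ the projectile itself has a growing number of constituents.

Bartels and Motyka [4] analyzed the coupling of up to four gluons to three quarks. They found dipole-like pieces, the odderon (see also [5,6]), and a new $C$-even piece with its own $3\to4$ vertex. They conjectured that an $SU(N_c)$ baryon couples to states of $2,3,\dots,N_c$ reggeized gluons, in correspondence with the $N_c-1$ Casimir operators. They also pointed to the large-$N_c$ limit as a difficulty. The extension to any number of gluons had been proposed as a problem in [6], and for the photon it is known [7].

Later work concentrated on three colors. The nonlinear equation for the three-quark Wilson loop was derived at leading order by Gerasimov and Grabovsky [8], and at next-to-leading order by Balitsky and Grabovsky [9]. For general $N_c$, Fukushima and Hidaka [10] computed the baryon $S$-matrix in the Gaussian McLerran–Venugopalan (MV) model [11]. Evolution does not preserve Gaussian statistics, however, and the Gaussian truncation of JIMWLK [12] has no small parameter.

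We obtain three results.

1. We decompose the impact factor for every $N_c$ and every number of gluons, and identify the Casimir tensors in it. For three colors one formula gives the odderon and the $C$-even three-quark piece to all orders.
2. We write the evolution equation for all $N_c$, and prove that two simplifications found in QCD fail from four colors on.
3. We prove that at large $N_c$ the evolved baryon $S$-matrix is
$$\exp\Big[-\frac1{N_c-1}\sum_{i<j}(1-s_{ij})\Big],$$
where $s_{ij}$ solves the BK equation. No Gaussian assumption is made. For an MV initial condition the error is nearly $N_c^{-1/2}$ in the region where the baryon turns black, and nearly $N_c^{-1/4}$ uniformly in its size.

Section 2 fixes the notation. Sections 3, 4 and 5 treat the impact factors, the evolution and the large-$N_c$ limit, and Section 6 discusses the results. Technical estimates are proved in the Appendix.

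## 2 The framework

We write $N=N_c$ and $\tau=\frac1N\mathrm{tr}$. A quark at transverse position $x$ scatters through a Wilson line $U_x\in SU(N)$. Let $\varepsilon$ be the normalized antisymmetric color state of $N$ quarks, and let $\langle\cdot\rangle_\varepsilon$ be the expectation value in it. The baryon $S$-matrix is
$$B=D(U_{x_1},\dots,U_{x_N}),\qquad D(A_1,\dots,A_N)=\langle A_1\otimes\dots\otimes A_N\rangle_\varepsilon . \tag{1}$$
The mixed discriminant $D$ is symmetric and multilinear. It is invariant under a common left or right $SU(N)$ rotation of its arguments. Expanding the two Levi-Civita tensors gives
$$D(A_1,\dots,A_k,1,\dots,1)=\frac{(N-k)!}{N!}\,\mathcal C_k(A_1,\dots,A_k),\qquad \mathcal C_k=\sum_{\sigma\in S_k}\mathrm{sgn}\,\sigma\;\mathrm{tr}_\sigma , \tag{2}$$
where $\mathrm{tr}_\sigma$ contains one trace for each cycle of $\sigma$.

One has $\mathcal C_k(W,\dots,W)=k!\,e_k(W)$, with $e_k$ the elementary symmetric function of the eigenvalues. For traceless $W$, the functions $e_2,\dots,e_N$ are algebraically independent and generate all invariant polynomials. The tensors $\mathcal C_k(t^{a_1},\dots,t^{a_k})$ therefore define the $N-1$ Casimir operators. The first two are $-\frac12\delta^{ab}$ and $\frac12d^{abc}$.

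When $N-1$ quarks coincide, $B$ reduces to the dipole
$$S_{xy}=\tau(U_xU_y^\dagger)=D(U_x,U_y,\dots,U_y).$$

Target averages evolve as $\partial_Y\langle O\rangle_Y=\langle\mathcal LO\rangle_Y$, with the JIMWLK generator [1,2]
$$\mathcal L=\frac{\alpha_s}{2\pi^2}\int_z\sum_b\Big(\sum_x\frac{x-z}{(x-z)^2}\,\partial^b_x\Big)^2,\qquad \partial_x^bA_x=i[t^b,A_x],\quad A_x=U_xU_z^\dagger . \tag{3}$$
To make the estimates well defined, we take the positions in a finite part of a square lattice. Then $\int_z$ is the sum over sites times the cell area, and (3) generates a diffusion, so that $\langle\cdot\rangle_Y$ remains a probability average. No constant below depends on the spacing or the volume.

At fixed $z$, derivatives at different points commute, and $\sum_x\partial^b_x$ annihilates color singlets. On singlets (3) therefore becomes
$$\mathcal L=-\frac{\alpha_s}{2\pi^2}\sum_{\{x,y\}}\int_zK_{xyz}\sum_b\partial^b_x\partial^b_y,\qquad K_{xyz}=\frac{(x-y)^2}{(x-z)^2(y-z)^2}. \tag{4}$$
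The sum runs over unordered pairs, and the sites $z=x,y$ do not contribute. We set $\bar\alpha=\alpha_sN/\pi$.

## 3 Baryon impact factors

### 3.1 General structure

To obtain the $n$-gluon impact factor, insert in (1) the ordered product
$$U_x=\prod_{l=1}^n\exp\big(-ig\lambda_lt^{a_l}e^{-ik_l\cdot x}\big)$$
and take the coefficient of $\lambda_1\cdots\lambda_n$. We work at fixed quark positions, so any wave function can be folded in afterwards.

A bar will denote the average over all assignments of the labels $1,2,\dots$ to distinct quarks. The symmetrized overlap function is
$$F(l_1,\dots,l_k)=\overline{e^{-i(l_1\cdot x_1+\dots+l_k\cdot x_k)}} .$$
For a set $J$ of gluons, let $k_J$ be the sum of their momenta and $t^J$ the product of their generators in increasing order. Grouping the gluons by quark line and using (2), we find
$$B_n=(-ig)^n\sum_{k\le N}\ \sum_{\pi=\{J_1,\dots,J_k\}}\mathcal C_k(t^{J_1},\dots,t^{J_k})\,F(k_{J_1},\dots,k_{J_k}), \tag{5}$$
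where $\pi$ runs over the partitions of the $n$ gluons into $k$ nonempty sets.

The individual functions $F$ do not satisfy Ward identities. To construct combinations that do, put $\nabla_{ij}f=f(x_i)-f(x_j)$ and define, on functions of $k\ge2$ points,
$$\begin{aligned}
\Xi_{2m}&=(-\tfrac12)^m\,\nabla_{12}^{\otimes2}\otimes\nabla_{34}^{\otimes2}\otimes\dots\otimes\nabla_{2m-1,2m}^{\otimes2},\\
\Xi_{2m+1}&=-(-\tfrac12)^m\,\big(\nabla_{12}^{\otimes2}\otimes\nabla_{13}\big)\otimes\nabla_{45}^{\otimes2}\otimes\dots\otimes\nabla_{2m,2m+1}^{\otimes2}.
\end{aligned} \tag{6}$$
Each tensor factor acts on one argument. These operators have two properties:

- $\Xi_k$ annihilates any function that is independent of one of its arguments.
- For symmetric $G$, the function $\Xi_kG$ equals $G(x_1,\dots,x_k)$ plus terms with a repeated point.

The second property holds because each of the blocks $\nabla_{12}^{\otimes2}$ and $\nabla_{12}^{\otimes2}\otimes\nabla_{13}$ has exactly two terms without a repeated point. Their signs are $-$ for the first block and $+$ for the second.

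Apply $\Xi_k$ to the plane wave with momenta $l_1,\dots,l_k$, average over quarks and symmetrize in the momenta. We call the result $E_k(l_1,\dots,l_k)$. It is Bose symmetric and vanishes when any of its momenta does. Abbreviating $l_1+l_2$ by $12$, and so on,
$$\begin{aligned}
E_2&=F(1,2)-F(12),\\
E_3&=F(1,2,3)-\tfrac12\big[F(12,3)+F(13,2)+F(23,1)\big]+\tfrac12F(123).
\end{aligned} \tag{7}$$
Up to normalization, these are the Pomeron and odderon impact factors of [4].

### 3.2 The decomposition

We shall prove the exact operator identity
$$B=1+\sum_{k=2}^N\Phi_k , \tag{8}$$
in which $\Phi_k$ is the quark average of a gauge-invariant $k$-point operator. The pieces have the following properties.

**(a)** For every $n$, the $n$-gluon coupling of $\Phi_k$ contains only $E_k$, so that
$$B_n=(-ig)^n\sum_{k=2}^{\min(n,N)}\ \sum_{\pi=\{J_1,\dots,J_k\}}\Theta_\pi^{a_1\dots a_n}\,E_k(k_{J_1},\dots,k_{J_k}). \tag{9}$$
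The color tensors $\Theta_\pi$ do not depend on momenta or positions, and they are unique.

**(b)** If $k=n$ or $k=N$, then $\Theta_\pi=\mathcal C_k(t^{J_1},\dots,t^{J_k})$. In particular, $\Phi_k$ starts with $k$ gluons in the Casimir tensor of degree $k$.

**(c)** The first piece consists of ordinary dipoles:
$$\Phi_2=-\frac1{N-1}\sum_{i<j}(1-\mathrm{Re}\,S_{ij}). \tag{10}$$

**(d)** No piece is redundant. The $k$-point operator in $\Phi_k$ is not a polynomial in singlet operators that each involve fewer than $k$ points.

To construct the pieces, start from $G_N=B$ and descend in $k$:
$$\Phi_k=\overline{\Xi_kG_k},\qquad \overline{G_{k-1}}=\overline{G_k}-\Phi_k . \tag{11}$$
By the second property of $\Xi_k$, each term of $G_k-\Xi_kG_k$ involves at most $k-1$ points. We relabel these points and symmetrize, which defines $G_{k-1}$. Every $G_k$ is thus a linear combination of baryon operators with coinciding quarks. The last one, $G_1$, is a multiple of $D(U_x,\dots,U_x)=1$. Putting all quarks at one point shows that $G_1=1$, and (8) follows.

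For (a), note that the $n$-gluon term of $G_k$ is a sum of color tensors times plane waves, with the gluons distributed over $k$ arguments. The operator $\Xi_k$ removes every distribution that leaves an argument empty. Since $G_k$ is symmetric, the remaining ones combine into functions $E_k$.

For generic momenta, the functions $F$ of different partitions are linearly independent, because they contain different plane waves. The $E_k$ of a partition equals its $F$ plus the $F$'s of coarser partitions. This triangular relation proves uniqueness. It also proves (b): for $k=n$ or $k=N$ no finer partition occurs in (9), so $\Theta_\pi$ equals the coefficient of $F$ in (5).

For (c), write $\Xi_2G_2=\varphi(x_1,x_2)$. This function is symmetric and vanishes at coinciding points. Place one quark at $x$ and all others at $y$. Then $B=S_{xy}$, and the pieces take the following values:

- $\Phi_2=\frac2N\varphi(x,y)$.
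- $\Phi_3=\frac1{2N}\nabla_{xy}^{\otimes3}G_3$, which is odd under $x\leftrightarrow y$.
- $\Phi_k=0$ for $k\ge4$. Indeed, (6) then has at least two blocks on disjoint sets of quarks, and one of these sets lies entirely at $y$.

Symmetrizing (8) in $x$ and $y$ gives $\varphi=\frac N2(\mathrm{Re}\,S_{xy}-1)$, which is (10).

For (d), set $U_{x_m}=e^{i\lambda_mW}$ with one traceless matrix $W$. By (b), the coefficient of $\lambda_1\cdots\lambda_k$ in $\Xi_kG_k$ is $i^ke_k(W)$. In a product of operators with fewer than $k$ points each, every factor supplies an invariant of degree below $k$. The coefficient would then be a polynomial in $e_2,\dots,e_{k-1}$, contradicting algebraic independence.

### 3.3 Three and four colors

For $N=3$, properties (b) and (c) give the complete answer. Apart from the dipoles, the coupling of any number of gluons is
$$(-ig)^n\sum_{\{J_1,J_2,J_3\}}\mathcal C_3(t^{J_1},t^{J_2},t^{J_3})\,E_3(k_{J_1},k_{J_2},k_{J_3}). \tag{12}$$
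At $n=3$ this is the odderon $d^{a_1a_2a_3}E_{3;0}$ of [4], with $E_{3;0}=\frac{i}{2}g^3E_3$. At $n=4$ we need
$$\mathcal C_3(t^{a_1}t^{a_2},t^{a_3},t^{a_4})=\tfrac14\Big[d^{a_1a_2b}d^{ba_3a_4}-\tfrac13\delta^{a_1a_2}\delta^{a_3a_4}+if^{a_1a_2b}d^{ba_3a_4}\Big].$$
The first two terms reproduce the $C$-even function $Q_{4;0}$ of [4], and the third reproduces the $C$-odd function $\tilde B_{4;0}$. This explains why the odderon function appeared in the Pomeron channel. The two structures are the real and imaginary parts of the same operator $\Phi_3$.

For $N=4$ the new piece is
$$\Phi_4=\tfrac14\,\overline{D(U_1-U_2,\,U_1-U_2,\,U_3-U_4,\,U_3-U_4)} .$$
Its first color tensor corresponds to $e_4=\frac18(\mathrm{tr}W^2)^2-\frac14\mathrm{tr}W^4$. The double trace couples two Pomerons directly to four different quarks.

## 4 Evolution equations

Let $P$ exchange the colors of two quarks. Inside commutators we may use the $U(N)$ Fierz identity $\sum_bt^b\otimes t^b=P/2$. Together with $P\varepsilon=-\varepsilon$, it gives
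$$\sum_bD([t^b,A],[t^b,A'],\dots)=D\big(1,\tfrac12\{A,A'\},\dots\big)-D(A,A',\dots). \tag{13}$$
Here the two terms with both generators on the same side give $-\frac12D(A,A',\dots)$ each. The two mixed terms give $\frac12D(A'A,1,\dots)$ and $\frac12D(1,AA',\dots)$.

Inserting (13) in (4), we obtain
$$\mathcal LB=\frac{\alpha_s}{2\pi^2}\sum_{i<j}\int_zK_{ijz}\Big[D\big(U_z,\tfrac12(U_iU_z^\dagger U_j+U_jU_z^\dagger U_i),\{U_m\}_{m\ne i,j}\big)-B\Big]. \tag{14}$$
This form does not depend on $N$. For $N=3$ it is the equation of [8], where the possibility of such an extension was noted. For $N-1$ coinciding quarks it reduces to
$$\mathcal LS_{xy}=\frac{\bar\alpha}{2\pi}\int_zK_{xyz}\,(S_{xz}S_{zy}-S_{xy}). \tag{15}$$

Each $\Phi_k$ is a linear combination of baryon operators, so (14) also fixes its evolution. In Reggeon variables $U=e^{iW}$ one has $\partial_x^bW_x=i[t^b,W_x-W_z]+O(W^2)$. Hence $\mathcal L$ never lowers the number of Reggeons. Its number-preserving part is the Bartels–Kwieciński–Praszałowicz (BKP) Hamiltonian [13,14]. The piece $\Phi_k$ therefore never couples to fewer than $k$ Reggeons, and its $k$-Reggeon component obeys the BKP equation with initial condition $\mathcal C_kE_k$.

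The case $N=3$ has two further simplifications, and neither survives for $N\ge4$.

First, the color tensor factors out of the two- and three-Reggeon equations. In general, (2) and (13) give
$$\sum_b\mathcal C_k([t^b,W_1],[t^b,W_2],W_3,\dots,W_k)=(N-k+1)\,\mathcal C_{k-1}\big(\tfrac12\{W_1,W_2\},W_3,\dots,W_k\big)-\mathcal C_k(W_1,\dots,W_k). \tag{16}$$
For $k=2$ and $k=3$ the right side is $-N\mathcal C_2$ and $-\frac N2\mathcal C_3$, respectively.

For $4\le k\le N$, choose the $W$'s to be the matrix units $e_{12},e_{23},\dots,e_{k1}$ in some order. Then $\mathcal C_k=(-1)^{k-1}$ for every order. The term $\mathcal C_{k-1}$ equals $\frac12(-1)^k$ if $W_1$ and $W_2$ are neighbors on this cycle, and it vanishes otherwise. Both cases occur. The BKP color operators thus map $\mathcal C_k$ out of the symmetric tensors.

Second, for $N=3$ the integrand of (14) is a polynomial in baryon operators [8]. For $N\ge4$ and generic positions it is not, even if antibaryon operators are admitted.

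To see this, put $U_m=e^{iW_m}$ for $m\le4$ and set all other Wilson lines, including $U_z$, to $1$. Consider the term linear in each of $W_1,\dots,W_4$. By (2), in any polynomial of baryon and antibaryon operators this term is a combination of $\mathcal C_4$ and products $\mathcal C_2\mathcal C_2$. On the matrix units $e_{12},e_{23},e_{34},e_{41}$, such a combination does not depend on their order. The integrand of (14) gives instead an order-independent term plus a nonzero multiple of $\sum K_{ijz}$, summed over the four neighboring pairs. For generic positions this sum does depend on the order.

## 5 The large-$N_c$ limit

Although (14) does not close, it can be solved at large $N$. We first bound $B$ in an arbitrary gluon field, and then average over the evolved target.

We use the norms $\|A\|_p=[\tau(A^\dagger A)^{p/2}]^{1/p}$. They are unitarily invariant, increase with $p$, and obey Hölder's inequality. On the color space of two quarks we use the same norms with the normalized trace. The letters $C$ and $c$ denote constants independent of $N$ and $Y$.

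### 5.1 The baryon in a fixed gluon field

For arbitrary $U_0,U_1,\dots,U_N\in SU(N)$ define
$$\hat\Omega=\sum_{i<j}\frac{1-\mathrm{Re}\,S_{ij}}{N-1},\qquad \hat\Lambda=\sum_{i<j}\frac{1-|S_{ij}|^2}{N-1},\qquad \delta_i=\|U_i-U_0\|_6,\qquad \delta^6=\frac1N\sum_i\delta_i^6 .$$
We shall prove that, for every number $\Omega\ge0$,
$$|B-e^{-\Omega}|\le\frac{C\,\mathcal E}{1+\Omega},\qquad \mathcal E=N\delta^3+\sqrt N\,\delta^2+\sum_i|\mathrm{Im}\,S_{i0}|+|\hat\Omega-\Omega|, \tag{17}$$
and that
$$\hat\Lambda\,|B|\le C\,\hat\Omega^{1/2}. \tag{18}$$
Both bounds are independent of the target and of the evolution kernel. For commuting Wilson lines, (17) is a version of Hoeffding's combinatorial central limit theorem [15]. Our proof adapts Stein's exchangeable pairs and Tikhomirov's characteristic function method [16] to noncommuting color charges.

We need two estimates from Appendix A.1. For any two-quark operator $h$,
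$$\|h\varepsilon\|\le2\|h\|_2 . \tag{19}$$
If $h_{jk}=A_{jk}\otimes A'_{jk}$ acts on quarks $j<k$, and $q_{jk}=\|A_{jk}\|_2\|A'_{jk}\|_2$, then
$$\Big\|\sum_{j<k}\big(h_{jk}-\langle h_{jk}\rangle_\varepsilon\big)\varepsilon\Big\|^2\le CN\sum_{j<k}q_{jk}^2 . \tag{20}$$

We begin with (18). For the pair $j<k$ put $X=U_j^\dagger U_k$ and
$$h_{jk}=1-X\otimes X^\dagger=(1-X)\otimes1+X\otimes(1-X^\dagger).$$
Multiplying $\mathcal U=U_1\otimes\dots\otimes U_N$ from the right by $X\otimes X^\dagger$ interchanges $U_j$ and $U_k$. Since $D$ is symmetric, $\langle\mathcal Uh_{jk}\rangle_\varepsilon=0$.

By (2), the operator $h=N^{-1}\sum h_{jk}$ has mean $\hat\Lambda$. Hence
$$\hat\Lambda B=-\langle\mathcal U(h-\hat\Lambda)\rangle_\varepsilon .$$
Both terms of $h_{jk}$ have $q_{jk}^2=2(1-\mathrm{Re}\,S_{jk})$. Therefore (20) gives $\|(h-\hat\Lambda)\varepsilon\|^2\le C\hat\Omega$, and (18) follows.

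We turn to (17). Write $U_0^\dagger U_j=e^{iW_j}$ with the spectrum of $W_j$ in $(-\pi,\pi]$, so that $\|W_j\|_6\le\frac\pi2\delta_j$. Split $W_j=\theta_j+w_j$ with $\theta_j=\tau(W_j)$. With a superscript marking the quark on which a matrix acts,
$$B=e^{i\sum_j\theta_j}\chi(1),\qquad \chi(u)=\langle e^{iuH}\rangle_\varepsilon,\qquad H=\sum_jw_j^{(j)} .$$
Taylor expansion gives
$$|\theta_j-\mathrm{Im}\,S_{j0}|\le C\delta_j^3,\qquad \Big|\,\|U_j-U_k\|_2^2-\|W_j-W_k\|_2^2\Big|\le C(\delta_j+\delta_k)^3 .$$
We also have $\|W_j-W_k\|_2^2=\|w_j-w_k\|_2^2+(\theta_j-\theta_k)^2$ and $|\theta_j|\le\pi$. It follows that
$$\sum_j|\theta_j|\le C\mathcal E,\qquad |\omega-\Omega|\le C_1\mathcal E,\qquad\text{where}\quad \omega=\sum_{j<k}\frac{\|w_j-w_k\|_2^2}{2(N-1)} . \tag{21}$$

Next we derive a differential equation for $\chi$. Let
$$\Delta_{jk}=(w_j-w_k)^{(j)}-(w_j-w_k)^{(k)} .$$
Exchanging quarks $j$ and $k$ sends $H$ to $H-\Delta_{jk}$ and $\Delta_{jk}$ to $-\Delta_{jk}$. The total color charge annihilates $\varepsilon$, so
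$$\sum_{j<k}\Delta_{jk}\,\varepsilon=\Big(NH-\sum_{j,k}w_j^{(k)}\Big)\varepsilon=NH\varepsilon .$$
Averaging each term with its image under the exchange, we get
$$\langle He^{iuH}\rangle_\varepsilon=\frac1{2N}\sum_{j<k}\Big\langle\Delta_{jk}\big(1-e^{iu(H-\Delta_{jk})}e^{-iuH}\big)e^{iuH}\Big\rangle_\varepsilon . \tag{22}$$

The product of exponentials in the round bracket acts on two quarks only. It equals
$$e^{iuw_k}e^{-iuw_j}\otimes e^{iuw_j}e^{-iuw_k}=1-iu\Delta_{jk}+\mathcal R .$$
Hölder's inequality, applied to the second $u$-derivative, gives $\|\mathcal R\|_3\le Cu^2(\delta_j+\delta_k)^2$. By (19), the remainder contributes to each term of the sum at most
$$2\|\mathcal R\|_3\|\Delta_{jk}\|_6\le Cu^2(\delta_j+\delta_k)^3 .$$
Thus
$$\chi'(u)=-u\langle Ve^{iuH}\rangle_\varepsilon+O(u^2N\delta^3),\qquad V=\frac1{2N}\sum_{j<k}\Delta_{jk}^2 .$$

From (2), $\langle\Delta_{jk}^2\rangle_\varepsilon=\frac{2N}{N-1}\|w_j-w_k\|_2^2$, so $\langle V\rangle_\varepsilon=2\omega$. The operator $\Delta_{jk}^2$ is a sum of three products, each with $q_{jk}\le C(\delta_j+\delta_k)^2$. Hence (20) gives $\|(V-2\omega)\varepsilon\|\le C\sqrt N\delta^2$. For $0\le u\le1$ we arrive at
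$$\chi'=-2\omega u\chi+O(u\mathcal E),\qquad \chi(0)=1 .$$
Integrating,
$$|\chi(1)-e^{-\omega}|\le C\mathcal E\int_0^1u\,e^{-\omega(1-u^2)}du\le\frac{C\mathcal E}{1+\omega}. \tag{23}$$

If $C_1\mathcal E\ge\frac12(1+\Omega)$, then (17) is trivial because $|B|\le1$. Otherwise (21) gives $1+\omega\ge\frac12(1+\Omega)$, and hence $e^{-\min(\omega,\Omega)}\le2/(1+\Omega)$. Combining (21) and (23) then proves (17).

### 5.2 The evolved target

Fix $\frac23<\gamma<1$ and a momentum scale $Q$, and write $r=|x-y|$. Let $s_{xy}$ solve the BK equation
$$\partial_Ys_{xy}=\frac{\bar\alpha}{2\pi}\int_zK_{xyz}\,(s_{xz}s_{zy}-s_{xy})$$
with a real symmetric initial condition in $[0,1]$. The equation preserves these properties.

We assume, **at $Y=0$ only**, that
$$\big\langle\|U_x-U_y\|_6^6\big\rangle^{1/6}\le(Qr)^\gamma,\qquad \big\langle|S_{xy}-s_{xy}|^2\big\rangle^{1/2}\le\frac{(Qr)^{2\gamma}}N . \tag{24}$$
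These conditions express color transparency and large-$N$ factorization. The MV model satisfies them for every $\gamma<1$ (Appendix A.3). In Appendix A.2 we prove that they hold at all later rapidities, with an extra factor $Ce^{c\bar\alpha Y}$.

Choose a site $x_0$, and define the radius and the opacity of the baryon by
$$R^6=\frac1N\sum_i|x_i-x_0|^6,\qquad \rho=(QR)^\gamma,\qquad \Omega=\frac1{N-1}\sum_{i<j}\big(1-s_{ij}(Y)\big).$$
Our main large-$N$ result is that, for all $N$, all $Y\ge0$ and all quark positions,
$$\boxed{\ \big|\langle B\rangle_Y-e^{-\Omega}\big|\le Ce^{c\bar\alpha Y}\min\Big\{\frac{N\rho^3+\sqrt N\rho^2}{1+\Omega},\ \ \frac1{\sqrt\Omega}+\frac{\rho^2}{\Omega}\Big\}\ } \tag{25}$$
with $C$ and $c$ depending only on $\gamma$.

To prove it, take $U_0=U_{x_0}$ and put $\Lambda=\sum_{i<j}(1-s_{ij}^2)/(N-1)$, so that $\Lambda\ge\Omega$. The evolved form of (24) and Jensen's inequality give, up to factors $Ce^{c\bar\alpha Y}$,
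$$\langle\delta^6\rangle\le\rho^6,\qquad \Big\langle\sum_i|\mathrm{Im}\,S_{i0}|+|\hat\Omega-\Omega|+|\hat\Lambda-\Lambda|\Big\rangle\le\rho^2 .$$
Averaging (17) now gives the first entry of (25).

The second entry is trivial for $\Omega<1$. For $\Omega\ge1$, (18) gives
$$\Lambda\langle|B|\rangle\le C\langle\hat\Omega\rangle^{1/2}+\langle|\hat\Lambda-\Lambda|\rangle\le Ce^{c\bar\alpha Y}\big(\sqrt\Omega+\rho^2\big).$$
Since $\Lambda\ge\Omega$ and $e^{-\Omega}\le\Omega^{-1/2}$, the second entry follows.

The bound becomes uniform in $R$ when the baryon has a single size. Suppose that, for some $\kappa>0$:

- at least a fraction $\kappa$ of the quark pairs are separated by $\kappa R$ or more;
- initially $1-s_{xy}\ge\kappa\min(1,Q^2r^2)$, as holds in the MV model.

Appendix A.2 then gives $\Omega\ge C^{-1}e^{-c\bar\alpha Y}N\min(1,Q^2R^2)$. For all $QR\le N^{1/4}$ we obtain
$$\big|\langle B\rangle_Y-e^{-\Omega}\big|\le Ce^{c\bar\alpha Y}N^{-\eta},\qquad \eta=\frac{3\gamma-2}{2(3\gamma-1)}, \tag{26}$$
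where $C$ now also depends on $\kappa$.

To check this, put $r_*=N^{-1/(6\gamma-2)}$ and drop constant factors. There are three ranges.

- For $QR\le r_*$, the first entry of (25) is at most $(QR)^{3\gamma-2}+N^{1/2-\gamma}$. This is $O(N^{-\eta})$ because $\gamma-\frac12\ge\eta$.
- For $r_*\le QR\le1$, the second entry is at most $(\sqrt N\,QR)^{-1}+(\sqrt N\,QR)^{-2}=O(N^{-\eta})$.
- For $1\le QR\le N^{1/4}$, the second entry is $O(N^{-1/2})$.

As $\gamma\to1$, the exponent $\eta$ tends to $\frac14$. In the transition region $NQ^2R^2\sim1$, the first entry gives the smaller error $N^{1-3\gamma/2}$, whose exponent tends to $-\frac12$.

## 6 Discussion

Equations (8)–(12) extend the decomposition of [4] to any number of gluons and colors. They prove the Casimir conjecture as a statement about couplings. There are exactly $N-1$ pieces, none is redundant, and the first color tensor of each is a Casimir invariant. For $k\ge4$ other subtractions than (6) are possible. Our choice keeps the first piece equal to the dipole sum.

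The correspondence with the Casimirs is weaker for the evolution. By (16), a Casimir tensor of degree four or more mixes with other color structures, so it does not define a separate color channel of the BKP equation.

At large $N$ the dipole picture is recovered for baryons. The limiting $S$-matrix $\mathcal S=e^{-\Omega}$ obeys
$$\partial_Y\ln\mathcal S=\frac{\bar\alpha}{2\pi(N-1)}\sum_{i<j}\int_zK_{ijz}\,(s_{iz}s_{zj}-s_{ij}),$$
which forms a closed system with the BK equation. The reason is that the baryon turns black when each quark pair still has an amplitude of order $1/N$. In that region $e^{-\Omega}$ also agrees with the Gaussian expression $\prod_{i<j}s_{ij}^{1/(N-1)}$ of [10]. For this observable, (25) supplies the control that the Gaussian truncation lacks in general.

The result also shows how unitarity is restored. The dipole pieces alone would give an amplitude $\Omega$, which can reach $N/2$. This generalizes the value $3/2$ noted in [4]. In the transition region the remaining pieces sum to
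$$\sum_{k\ge3}\langle\Phi_k\rangle_Y\simeq e^{-\Omega}-1+\Omega ,$$
which is the eikonal series for two or more Pomerons.

The evolution results hold at leading logarithmic accuracy with fixed coupling. The bound (26) is useful for $\bar\alpha Y$ up to a small multiple of $\ln N$, and we make no numerical claim for $N=3$. It controls the absolute error, so it does not determine the rate of approach to the black disc. We have not computed the higher transition vertices in momentum space or the intercepts of the new states.

## A Appendix

### A.1 Two-quark operators in the singlet state

The two-quark density matrix of $\varepsilon$ is $(1-P)/(N(N-1))$. It is bounded by $4/N^2$, which proves (19).

The left side of (20) is a sum of covariances of two operators $h_{jk}$ and $h_{j'k'}$. Denote their weights by $q$ and $q'$.

If the pairs overlap, (19) bounds the covariance by $4qq'\le2(q^2+q'^2)$. Each pair overlaps fewer than $2N$ pairs, so these terms obey (20).

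For disjoint pairs we use $|\mathrm{tr}A|\le N\|A\|_2$, and $|\mathrm{tr}(A_1\cdots A_m)|\le N^{m/2}\prod\|A_l\|_2$ for $m\ge2$. With (2) these give, for $m=2$ and $m=4$,
$$\langle A_1\otimes\dots\otimes A_m\rangle_\varepsilon=\prod_l\tau(A_l)+O(N^{-1})\prod_l\|A_l\|_2 .$$
The leading terms cancel in the covariance, which is therefore at most $Cqq'/N$. Finally, $(\sum q)^2\le N^2\sum q^2$, which completes the proof.

### A.2 Bounds along the evolution

Let $\ell=\min(|x-z|,|y-z|)$. The larger of the two distances is at least $\max(\ell,r/2)$, so $K_{xyz}\le4r^2/[\ell^2\max(\ell,r)^2]$. Summing separately over $\ell\le r$ and $\ell>r$ gives
$$\int_zK_{xyz}\,(\ell/r)^p\le C_p,\qquad 0<p<2, \tag{27}$$
uniformly in the lattice.

For a singlet function of $U_x$ and $U_y$, the operator $-\partial^b_x\partial^b_y$ in (4) equals both $(\partial^b_x)^2$ and $(\partial_y^b)^2$. We use the point nearer to $z$, and call it $x$.

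**Sixth moment.** Put $Z=A_x-A_y$ and $f=\tau(Z^\dagger Z)^3=\|U_x-U_y\|_6^6$. With $A=A_x-1$,
$$\partial^b_xZ=i[t^b,A],\qquad \sum_b(\partial_x^b)^2Z=-N\big(A-\tau(A)\big).$$
In $\sum_b(\partial^b_x)^2f$ there are six terms with both derivatives on one factor. Each is at most $2N\|Z\|_6^5\|A\|_6$.

There are thirty terms with the derivatives on different factors. The Fierz identity turns each into four products of two normalized traces, with coefficients $\pm N/2$. By Hölder's inequality each of the thirty terms is at most $2N\|Z\|_6^4\|A\|_6^2$.

For $M_{xy}=\langle f\rangle_Y^{1/6}$ we conclude that
$$\partial_YM_{xy}^6\le\frac{\bar\alpha}{2\pi}\int_zK_{xyz}\big(12M_{xy}^5M_{xz}+60M_{xy}^4M_{xz}^2\big).$$
Let $m(Y)=\max_{x\ne y}M_{xy}/(Qr)^\gamma$. By (27) with $p=\gamma$ and $p=2\gamma$, the right side is at most $C\bar\alpha\,m^6(Qr)^{6\gamma}$. Gronwall's inequality gives $m\le e^{c\bar\alpha Y}$.

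**Dipole fluctuations.** Put $\zeta_{xy}=S_{xy}-s_{xy}$ and $v_{xy}^2=\langle|\zeta_{xy}|^2\rangle_Y$. By (15), the drift of $\zeta_{xy}$ is
$$\frac{\bar\alpha}{2\pi}\int_zK_{xyz}\,(\zeta_{xz}S_{zy}+s_{xz}\zeta_{zy}-\zeta_{xy}).$$
The diffusion term involves
$$\sum_b|\partial_x^bS_{xy}|^2=\frac{\|[A_x,A_y]\|_2^2}{2N},\qquad \|[A_x,A_y]\|_2\le2\|A_x-1\|_4\|A_x-A_y\|_4 .$$
Since $|S|\le1$ and $|s|\le1$, we obtain
$$\partial_Yv_{xy}^2\le\frac{\bar\alpha}{\pi}\int_zK_{xyz}\Big[v_{xy}(v_{xz}+v_{zy}-v_{xy})+\frac{2}{N^2}M_{xy}^2M_{xz}^2\Big].$$

Let $\nu(Y)=\max_{x\ne y}Nv_{xy}/(Qr)^{2\gamma}$. At a maximizing pair,
$$v_{xz}+v_{zy}-v_{xy}\le\frac{\nu Q^{2\gamma}}N\big[\ell^{2\gamma}+(r+\ell)^{2\gamma}-r^{2\gamma}\big]\le\frac{C\nu(Qr)^{2\gamma}}N\Big[\Big(\frac\ell r\Big)^\gamma+\Big(\frac\ell r\Big)^{2\gamma}\Big].$$
The maximum is over finitely many smooth functions, so its right derivative is attained at a maximizing pair. Using (27), we get $\partial_Y\nu^2\le C\bar\alpha(\nu^2+m^4)$. Hence $\nu\le Ce^{c\bar\alpha Y}$, and both conditions (24) propagate.

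**Lower bound on the BK amplitude.** Put $T=1-s$, $\psi(r)=\min(1,Q^2r^2)$ and $\mu(Y)=\min_{x\ne y}T_{xy}/\psi(r)$. Since $T_{xz}(1-T_{zy})\ge0$, the BK integrand is at least $T_{zy}-T_{xy}$.

From $|z-y|\ge r-\ell$ we have $\psi(|z-y|)\ge\psi(r)(1-2\ell/r)$. At a minimizing pair the integrand is therefore at least $-2\mu\psi(r)\ell/r$. Equation (27) with $p=1$ gives $\mu(Y)\ge\mu(0)e^{-c\bar\alpha Y}$. Summing over quark pairs yields the lower bound on $\Omega$ used in (26).

### A.3 The McLerran–Venugopalan initial condition

In the MV model, $X=U_y^\dagger U_x$ is a Brownian motion on $SU(N)$ started at $1$. Its generator is $N^{-1}\sum_b\partial_b^2$, where $\partial_bX=it^bX$. With an infrared regulator $m_0$, it runs for the time
$$\Gamma\propto\int d^2k\,\frac{1-\cos k\cdot(x-y)}{(k^2+m_0^2)^2}.$$
At fixed saturation scale the prefactor does not depend on $N$. In units of $m_0$ one has $c\min(1,r^2)\le\Gamma\le Cr^{2\gamma}$ for every $\gamma<1$.

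The mean dipole is $s=e^{-\Gamma C_F/N}$, with $C_F=(N^2-1)/2N$. It is real and satisfies the lower bound required for (26).

For $f=\|X-1\|_6^6$, the same Fierz and Hölder estimates as above give $\partial_\Gamma\langle f\rangle\le C\langle f\rangle^{2/3}$. Hence $\langle f\rangle\le C\Gamma^3$. The variance of the dipole obeys
$$\partial_\Gamma\mathrm{Var}\,\tau(X)\le\frac2N\sum_b\big\langle|\tau(t^bX)|^2\big\rangle\le\frac{\langle\|X-1\|_2^2\rangle}{N^2}\le\frac{\Gamma}{N^2},$$
so it is at most $\Gamma^2/2N^2$. Both conditions (24) therefore hold with a scale $Q$ independent of $N$.
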